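\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,total={6.5in,9.5in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\pto}{\xrightarrow{\PR}}
\newcommand{\dto}{\xrightarrow{\mathcal{L}}}
\newcommand{\OP}{O_{\PR}}
\newcommand{\oP}{o_{\PR}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\CM}{\mathrm{CM}_n(\bd)}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\ltwo}{\ell^2_{\downarrow}}
\newcommand{\UU}{\mathbb{U}^0_{\downarrow}}
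\newcommand{\un}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}

\title{Critical window for the configuration model:\\ arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the scaling limits of the component sizes of the critical configuration model without assuming that the degree distribution converges or has bounded moments. The correct scale is the total degree divided by the cube root of the sum of the third falling factorials of the degrees. On this scale the component sizes and surplus edges converge to the marked excursions of an Aldous--Limic process, which may have both a Brownian part and jumps. Conversely, every $\ell^2$ scaling limit of infinite total mass is of this kind, and we give a necessary and sufficient condition on the degrees for the Erd\H{o}s--R\'enyi limit. For percolation on a supercritical configuration model, in the same generality, we show that the cluster sizes converge to the multiplicative coalescent as a process in the Skorohod topology.
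\end{abstract}

\section{Introduction}
In the critical window of a random graph, the large components have comparable sizes, and these sizes stay random in the limit. For the Erd\H{o}s--R\'enyi graph, Aldous \cite{A97} identified the limit as the excursion lengths of a Brownian motion with parabolic drift, and its evolution through the window as a multiplicative coalescent. Aldous and Limic \cite{AL98} then found all extremal eternal multiplicative coalescents. These are encoded by processes that may also jump.

This paper is about the configuration model $\CM$, the random multigraph with prescribed degrees $\bd$ \cite{B80,MR95}. Dhara, van der Hofstad, van Leeuwaarden and Sen \cite{DHLS17} proved that it has Aldous's limit when the empirical degree distribution converges together with its third moment and a positive fraction of the vertices are leaves. In \cite{DHLS20} they obtained a pure-jump limit for power-law degrees with exponent in $(3,4)$. For more general degrees, the width of the window and the order of the largest component are known \cite{HM12,HJL19}, but to our knowledge the limit law has not been identified.

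\subsubsection*{Our contribution}
We prove one limit theorem that contains the component-size and surplus limits of both \cite{DHLS17} and \cite{DHLS20}. It needs no limiting degree distribution, no moment bound and no density of leaves, and it produces every Aldous--Limic limit. We then prove that its hypotheses are necessary. In particular, we determine exactly which degree sequences have the Erd\H{o}s--R\'enyi limit, and a finite third moment turns out not to be required. Finally, we treat percolation in the same generality, which includes the boundary power-law exponents $3$ and $4$. Here we prove convergence of the whole process of cluster sizes. For degrees with finite third moment, this is the first open problem in \cite[Section 4.3]{DHLS17}.

\section{Definitions and notation}\label{sec:notation}
Limits are taken as $n\to\infty$, possibly along a subsequence. The symbols $\pto$, $\dto$, $\OP$, $\oP$ and whp have their usual meanings. We write $(d)_r=d(d-1)\cdots(d-r+1)$ and $\un f(t)=\inf_{s\le t}f(s)$. Spaces $\mathbb D$ of c\`adl\`ag paths carry the $J_1$ topology. Finite vectors are padded with zeros.

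Let $\ltwo$ be the set of non-increasing, non-negative, square-summable sequences, with the $\ell^2$ metric. Following \cite{BBW14,DHLS17}, let $\UU$ be the set of sequences $((z_j,s_j))_{j\ge1}$ with $(z_j)\in\ltwo$, $s_j\in\{0,1,\dots\}$ and $\sum_jz_js_j<\infty$, where $s_j=0$ if $z_j=0$ and ties in $z_j$ are listed by decreasing $s_j$. Its metric is
\[
d_{\mathbb U}=\Big(\sum_j(z_j-z_j')^2\Big)^{1/2}+\sum_j|z_js_j-z_j's_j'|.
\]

Let $\kappa\ge0$, $\lambda\in\R$ and $\bc=(c_1\ge c_2\ge\dots\ge0)$ with $\sum_ic_i^3<\infty$. Let $B$ be a standard Brownian motion and let $\zeta_i$ be exponential with rate $c_i$, all independent ($\zeta_i=\infty$ if $c_i=0$). The \emph{Aldous--Limic process} is
\begin{equation}\label{eq:W}
W^{\kappa,\lambda,\bc}(t)=\sqrt\kappa\,B(t)+\lambda t-\frac{\kappa t^2}{2}+\sum_{i\ge1}c_i\big(\ind{\zeta_i\le t}-c_it\big).
\end{equation}
Write $W$ for this process. It has no negative jumps, so $\un W$ is continuous. An \emph{excursion} is a maximal open interval on which $\un W$ is constant. The relevant parameters are those with
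\begin{equation}\label{eq:adm}
\kappa>0\qquad\text{or}\qquad\sum_ic_i^2=\infty .
\end{equation}
For these, Lemma~\ref{lem:exc} shows that our excursions are the usual excursions of $W-\un W$ away from zero. With $\Pi$ an independent unit-rate Poisson process, the \emph{marks} are the jump times of
\begin{equation}\label{eq:marks}
N(t)=\Pi\Big(\int_0^t(W(s)-\un W(s))\dd s\Big).
\end{equation}

By scaling one may assume that $\kappa+\sum_ic_i^3=1$. We call $\bc$ \emph{admissible} if $\kappa:=1-\sum_ic_i^3$ is non-negative and \eqref{eq:adm} holds. For such $\bc$, let $\bg^{\lambda,\bc}$ be the decreasing sequence of excursion lengths of $W$. Let $\mathbf Z(\lambda,\bc)$ be the sequence of these lengths paired with their numbers of marks. Aldous's limit is $\bg^{\lambda,\boldsymbol 0}$.

Given $\mathbf z\in\ltwo$, join each pair $i<j$ after an independent exponential time of rate $z_iz_j$. The ordered masses of the components form an $\ltwo$-valued Markov process, the \emph{multiplicative coalescent} \cite{A97}. By \cite[Theorem 2]{AL98}, for admissible $\bc$ there is a multiplicative coalescent $(\mathbf Y^{\bc}(\lambda))_{\lambda\in\R}$ such that $\mathbf Y^{\bc}(\lambda)$ has the law of $\bg^{\lambda,\bc}$ for every $\lambda$.

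\section{Main results}
Let $d_1\ge\dots\ge d_n\ge1$ be integers depending on $n$, with even sum, and put $d_i=0$ for $i>n$. Vertex $i$ has $d_i$ half-edges, and $\CM$ is formed by a uniform perfect matching of all half-edges. Define
\begin{equation}
\ell_n=\sum_id_i,\qquad m_2=\sum_i(d_i)_2,\qquad m_3=\sum_i(d_i)_3,\qquad \nu_n=\frac{m_2}{\ell_n},
\end{equation}
and
\begin{equation}
Q_n=\sum_id_i(d_i-2)=m_2-\ell_n,\qquad b_n=m_3^{1/3},\qquad a_n=\frac{\ell_n}{b_n}.
\end{equation}
A component $\sC$ has $|\sC|$ vertices, $e(\sC)$ edges and surplus $\SP(\sC)=e(\sC)-|\sC|+1$. Let $\sC_{(1)},\sC_{(2)},\dots$ be the components in decreasing order of size.

\subsection{Configuration model results}
\begin{assumption}\label{ass1}\normalfont
We have $b_n\to\infty$, and:
\begin{enumerate}[(i)]
\item (\emph{Largest degrees}) $d_i/b_n\to c_i$ for every $i$, where $\bc$ is admissible;
\item (\emph{Critical window}) $Q_n/b_n^2\to\lambda\in\R$.
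\end{enumerate}
\end{assumption}

Let $\mathbf Z_n$ be the sequence $(|\sC_{(j)}|/a_n,\SP(\sC_{(j)}))_{j\ge1}$, ordered as an element of $\UU$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass1},
\begin{equation}
\mathbf Z_n\dto\mathbf Z(\lambda,\bc)\qquad\text{in }\UU.
\end{equation}
In particular, $a_n^{-1}(|\sC_{(j)}|)_{j\ge1}\dto\bg^{\lambda,\bc}$ in $\ltwo$. The same holds for the uniform simple graph with degrees $\bd$.
\end{theorem}

The next two theorems are converses. They concern $\CM$ with a completely arbitrary degree sequence and an arbitrary normalization $\alpha_n>0$.

\begin{theorem}\label{thm:class}
Suppose that $\alpha_n^{-1}(|\sC_{(j)}|)_{j\ge1}\dto\bg$ in $\ltwo$, where $\sum_j\gamma_j=\infty$ almost surely. Then every subsequence has a further subsequence along which Assumption~\ref{ass1} holds for some $(\lambda,\bc)$ and $a_n/\alpha_n\to\varrho\in(0,\infty)$. In particular, $\bg$ has the law of $\varrho\,\bg^{\lambda,\bc}$.
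\end{theorem}

\begin{theorem}\label{thm:iff}
Fix $\lambda\in\R$. Then $\alpha_n^{-1}(|\sC_{(j)}|)_{j\ge1}\dto\bg^{\lambda,\boldsymbol0}$ in $\ltwo$ if and only if
\begin{equation}
b_n\to\infty,\qquad \frac{d_1}{b_n}\to0,\qquad\frac{Q_n}{b_n^2}\to\lambda,\qquad\frac{\alpha_n}{a_n}\to1 .
\end{equation}
\end{theorem}

Some condition like infinite mass is needed in Theorem~\ref{thm:class}, since a giant component also gives a limit in $\ltwo$.

\begin{remark}
In the setting of \cite{DHLS17}, the degree distribution converges to $D$ with three moments, $\PR(D=1)>0$, and $\nu_n=1+(\lambda_0+o(1))n^{-1/3}$. Put $\mu=\E[D]$ and $\eta=\mu\E[D^3]-\E[D^2]^2$. Then $b_n^3\sim n\eta/\mu$ and $d_1=o(b_n)$. So Assumption~\ref{ass1} holds with
\[
\bc=\boldsymbol0,\qquad\lambda=\lambda_0\mu^{5/3}\eta^{-2/3},\qquad a_n\sim\mu^{4/3}\eta^{-1/3}n^{2/3}.
\]
After Brownian scaling, this recovers \cite[Theorems 1 and 2]{DHLS17}; isolated vertices are negligible there, as $n=o(a_n^2)$. The setting of \cite{DHLS20} has $\kappa=0$.
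\end{remark}

\begin{remark}\label{rem:examples}
Every admissible $\bc$ and every $\lambda$ occur. Let $b\to\infty$. Take vertices of degree $\lfloor c_ib\rfloor$ for a slowly growing number of indices with $c_i>0$, add $\lfloor\kappa b^3/6\rfloor$ vertices of degree three, and choose the number of leaves so that $Q_n$ is even and $Q_n/b^2\to\lambda$. Any number of vertices of degree two may then be added. For instance, take $k$ vertices of degree three, $3k$ leaves, and all other degrees equal to two. If $k\to\infty$, however slowly, and $k=o(n)$, then Aldous's limit holds on the scale $2n(6k)^{-1/3}$.
\end{remark}

\subsection{Percolation results}
Give the edges of $\CM$ independent uniform labels in $[0,1]$, and let $\mathrm{CM}_n(\bd,p)$ keep the edges with label at most $p$. Isolated vertices are not counted as clusters.

\begin{assumption}\label{ass2}\normalfont
\begin{enumerate}[(i)]
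\item (\emph{Largest degrees}) $d_i/b_n\to c_i$ for every $i$, where $\bc$ is admissible;
\item (\emph{Supercriticality}) $Q_n/b_n^2\to+\infty$.
\end{enumerate}
\end{assumption}

The critical window is parametrized by
\begin{equation}\label{eq:p}
p_n(\lambda)=\frac1{\nu_n}\Big(1+\lambda\frac{b_n^2}{m_2}\Big),\qquad\lambda\in\R,
\end{equation}
truncated to $[0,1]$. Define $\mathbf Z_n^p(\lambda)$ like $\mathbf Z_n$, with the same $a_n$, for the clusters of $\mathrm{CM}_n(\bd,p_n(\lambda))$. Let $\mathbf C_n(\lambda)$ be the decreasing vector of their sizes divided by $a_n$.

\begin{theorem}\label{thm:perc}
Under Assumption~\ref{ass2}, $\mathbf Z_n^p(\lambda)\dto\mathbf Z(\lambda,\bc)$ in $\UU$ for every $\lambda\in\R$.
\end{theorem}

\begin{theorem}\label{thm:process}
Under Assumption~\ref{ass2},
\begin{equation}
(\mathbf C_n(\lambda))_{\lambda\in\R}\dto(\mathbf Y^{\bc}(\lambda))_{\lambda\in\R}\qquad\text{in }\mathbb D(\R,\ltwo).
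\end{equation}
\end{theorem}

\begin{remark}
The critical value $1/\nu_n$ may tend to $0$ or to $1$. For example, the theorems cover the $d$-regular configuration model for every $d=d(n)\ge3$. They also cover $d_i=\lceil(n/i)^{1/(\tau-1)}\rceil$, with the parity corrected, at both boundary exponents.
\begin{itemize}
\item If $\tau=4$, then $m_3\sim n\log n$ and $\bc=\boldsymbol0$. The limit is Aldous's, although the limiting degree has infinite third moment. The clusters have size of order $n^{2/3}(\log n)^{-1/3}$, and the window has width of order $n^{-1/3}(\log n)^{2/3}$.
\item If $\tau=3$, then $\kappa=0$ and $c_i$ is proportional to $i^{-1/2}$. The clusters have size of order $n^{1/2}$. The critical value is of order $1/\log n$, and the window has width of order $(\log n)^{-2}$.
\end{itemize}
\end{remark}

Section~\ref{sec:disc} compares these results with earlier work. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorems~\ref{thm:class} and~\ref{thm:iff} in Section~\ref{sec:converse}, Theorem~\ref{thm:perc} in Section~\ref{sec:perc}, and Theorem~\ref{thm:process} in Section~\ref{sec:process}.

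\section{Discussion}\label{sec:disc}
\subsection{Literature overview}
\noindent\textbf{Limit laws for given degrees.}
The Brownian limit was proved for percolation on regular graphs by Nachmias and Peres \cite{NP10}, for bounded degrees by Riordan \cite{R12}, and for i.i.d.\ degrees with finite third moment by Joseph \cite{J14}, who also treated power laws. The results closest to ours are those of \cite{DHLS17,DHLS20}; see \cite{H25} for a recent survey. Metric-space limits are known under moment or tail assumptions \cite{BS20,CG23}. We do not consider distances.

\medskip\noindent\textbf{The general window.}
Hatami and Molloy \cite{HM12} located the window in terms of $Q_n$ and $\sum_id_i(d_i-2)^2=m_3-Q_n$, so the scales $a_n$ and $b_n$ are essentially theirs. Van der Hofstad, Janson and Luczak \cite{HJL19} assumed a convergent degree distribution not concentrated on $\{0,2\}$, and $d_1^3=o(\sum_id_i^3)$. They showed that inside the window $|\sC_{(1)}|/a_n$ is tight and that its subsequential limits have unbounded support. Theorem~\ref{thm:main} identifies these limits.

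\medskip\noindent\textbf{Multiplicative graphs.}
For rank-one graphs with independent edges, the whole family \eqref{eq:W} is known to arise \cite{AL98,BDW21}, and \cite{BDW22} anticipates the same limits for the configuration model. Convergence to the coalescent as a process is known for the Erd\H{o}s--R\'enyi graph; see \cite{BM16}. For the configuration model, \cite{DHLS17,DHLS20} give finite-dimensional convergence.

\medskip\noindent\textbf{The excluded case.}
The limit for scale-free percolation in \cite{DHL21} has $\kappa=0$ and $\sum_ic_i^2<\infty$, and our theorems do not cover it. That result is stated in the $\UU$ topology, which may seem to conflict with Theorem~\ref{thm:class}. However, in that regime the number of non-isolated vertices has the order of the square of the cluster scale. The small clusters therefore keep a positive share of the sum of squares, and as far as we can see the convergence there must be read in a weaker topology, such as the product topology. Nothing below depends on it.

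\subsection{Proof ideas}
We explore the graph in continuous time, as Janson and Luczak \cite{JL09} do, but we let the same clocks choose the starting vertices of new components. The discovery times are then exactly independent, as in the walks of \cite{L19,MR17} for multiplicative graphs. The walk has increments $d_i-2$, so vertices of degree two disappear from it and only $Q_n$, $m_3$ and the largest degrees matter. Late components are controlled by path counting, adapted from Janson \cite{J10}.

For the converse, we use the size-biased order of the components (compare \cite[Section 3.3]{A97} and \cite{L19,MR17}) to recover the running minimum of the walk from the component sizes. After a time change the mean of the walk is concave, and this forces $m_3$ and $Q_n$ to have the right orders.

For Theorem~\ref{thm:process}, we bound the clusters from below by a finite coalescent and then compare sums of squares. The comparison is borrowed from \cite{DHLS17}. We apply it to the times at which given clusters become connected, which yields convergence of paths.

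\subsection{Open problems}
\begin{enumerate}[(i)]
\item Do Theorems~\ref{thm:class} and~\ref{thm:iff} hold for uniform simple graphs with arbitrary degrees? Our proofs of necessity are for the multigraph.
\item Do the components converge as metric measure spaces, under Assumption~\ref{ass1}, to the continuum graphs of \cite{BDW22}?
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\subsection{The exploration process}
Fix a scale $\beta>0$ and put
\[
x_i=d_i/\beta,\qquad y_i=(d_i-2)/\beta .
\]
Let $\xi_i$ be independent exponential variables with rates $x_i$, and let $\Pi$ be an independent unit-rate Poisson process.

\begin{algo}\label{algo}
Initially all vertices are asleep. An unpaired half-edge of an awake vertex is called \emph{active}. Let $A_n(t)$ be the number of active half-edges. When there are any, call the first of them, in a fixed order, the \emph{current} one. There are two kinds of \emph{events}.
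\begin{itemize}
\item[(S1)] At time $\xi_i$, vertex $i$ wakes up. If there is a current half-edge, it is paired with a uniform half-edge of $i$. Otherwise $i$ starts a new component.
\item[(S2)] At each jump of $N_n(t)=\Pi\big(\beta^{-1}\int_0^t(A_n(s)-1)^+\dd s\big)$, the current half-edge is paired with a uniformly chosen other active half-edge. This creates a surplus edge.
\end{itemize}
\end{algo}

The current half-edge is paired with each other unpaired half-edge at rate $1/\beta$. Hence the algorithm generates $\CM$, and each new component is that of a uniform unexplored half-edge. At a stopping time with $A_n=0$, the sleeping vertices form a configuration model, conditionally on the past.

Let $V_n(t)$ and $K_n(t)$ be the numbers of vertices woken and of components started by time $t$. Then $V_n-K_n+N_n$ edges have been formed. Therefore
\begin{equation}\label{eq:XS}
X_n(t):=\sum_iy_i\ind{\xi_i\le t},\qquad S_n:=X_n-\frac{2N_n}{\beta}=\frac{A_n-2K_n}{\beta}.
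\end{equation}
We have $S_n\ge-2K_n/\beta$ at all times, with equality between components. It follows that
\begin{equation}\label{eq:K}
0\le\un S_n+2K_n/\beta\le2/\beta .
\end{equation}
We will also use
\begin{equation}\label{eq:sums}
\sum_ix_iy_i=\frac{Q_n}{\beta^2},\quad\sum_ix_iy_i^2=\frac{m_3-Q_n}{\beta^3},\quad\sum_ix_i^2y_i=\frac{m_3+Q_n}{\beta^3},\quad x_i^2|y_i|\le3x_iy_i^2,
\end{equation}
and the decomposition
\begin{equation}\label{eq:doob}
y_i\big(\ind{\xi_i\le t}-x_it\big)=y_i\big(\ind{\xi_i\le t}-x_i(t\wedge\xi_i)\big)-x_iy_i(t-\xi_i)^+ .
\end{equation}
The first term on the right is a martingale with predictable quadratic variation $x_iy_i^2(t\wedge\xi_i)$.

\subsection{The limiting process}
Let $W=W^{\kappa,\lambda,\bc}$ and $H(t)=\sum_ic_i^2\ind{\zeta_i\le t}$.

\begin{lemma}\label{lem:min}
As $t\to\infty$, we have $\E[H(t)]=o(t)$, $H(t)\uparrow\sum_ic_i^2$ almost surely, and
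\[
\un W(t)=\min\Big\{0,\ \lambda t-\frac{\kappa t^2}2-\int_0^tH(s)\dd s\Big\}+\OP(\sqrt t).
\]
\end{lemma}
\begin{proof}
Dominated convergence gives $\E[H(t)]=\sum_ic_i^2(1-\e^{-c_it})=o(t)$, and the limit of $H$ is clear. As in \eqref{eq:doob}, $W(t)=M(t)+\lambda t-\kappa t^2/2-\int_0^tH$ for a martingale $M$ with $\E[M(t)^2]\le(\kappa+\sum_ic_i^3)t$. The drift is concave, so its minimum over $[0,t]$ is attained at an endpoint. Doob's inequality finishes the proof.
\end{proof}

Versions of the next lemma appear in \cite{AL98,DHLS20,DHL21}. We include a proof that covers all our parameters.

\begin{lemma}\label{lem:exc}
Assume \eqref{eq:adm}. Almost surely:
\begin{enumerate}[(i)]
\item $\un W(t)\to-\infty$, and there are infinitely many excursions;
\item for every excursion $(l,r)$, $W(r)=\un W(l)$, and $W-\un W$ is bounded away from zero on compact subsets of $(l,r)$;
\item no two excursions have the same length.
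\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first claim follows from Lemma~\ref{lem:min}, so all excursions are finite. There are infinitely many of them because $W$ is not monotone on any half-line: either $\kappa>0$, or $\sum_ic_i=\infty$ and $W$ jumps at arbitrarily late times.

(ii) Realize $\zeta_i$ as the first point of a Poisson process $P_i$ of rate $c_i$. Let $(\mathscr F_t)$ be the usual filtration of $B$ and the $P_i$. The L\'evy process
\[
\Lambda(t)=\sqrt\kappa B(t)+\lambda t+\sum_ic_i(P_i(t)-c_it)
\]
has unbounded variation by \eqref{eq:adm}. It therefore takes negative values at arbitrarily small times \cite[Theorem 47.1]{S99}. The difference $\Lambda(t)-W(t)=\kappa t^2/2+\sum_ic_i(P_i(t)-1)^+$ is non-decreasing. By the strong Markov property of $\Lambda$, the process $W$ goes strictly below $W(\tau)$ immediately after any finite stopping time $\tau$.

Fix a rational $s>0$. Let $\tau_k=\inf\{u\ge s:W(u)\le\un W(s)+1/k\}$ and $\tau=\lim_k\tau_k<\infty$. The process $\Lambda$ is quasi-left-continuous, and $W$ jumps only when $\Lambda$ does. Hence $W(\tau)\le\un W(s)$. So $\un W$ is constant on $[s,\tau]$ and is strictly smaller after $\tau$. If $s$ lies in the excursion $(l,r)$, this gives $r=\tau$ and $W(r)=\un W(l)$. Moreover, any $t<r$ is smaller than some $\tau_k$, and then $W-\un W\ge1/k$ on $[s,t]$.

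(iii) For $t>s$, the conditional law of $W(t)$ given $\mathscr F_s$ has no atoms. This is clear if $\kappa>0$. Otherwise we use L\'evy's theorem \cite{L31}: a convergent series of independent discrete variables has no atoms if the product of their largest point masses is zero. It applies because $\sum_ic_i\ind{\zeta_i>s}=\infty$ almost surely.

Now suppose that the excursion $(l,r)$ containing the rational $s$ has the same length $\gamma$ as an earlier one. Then $W(l+\gamma)=\un W(s)$ by (ii). The time $l+\gamma>s$ is one of countably many $\mathscr F_s$-measurable times, so this has probability zero.
\end{proof}

\subsection{Convergence of the exploration process}
The following result is stated for a general scale, as this is needed in Section~\ref{sec:converse}. It does not assume \eqref{eq:adm}.

\begin{proposition}\label{prop:fclt}
Suppose that $\beta\to\infty$, $Q_n/\beta^2\to\lambda\in\R$, $m_3/\beta^3\to\sigma<\infty$ and $x_i\to c_i$ for every $i$. Put $\kappa=\sigma-\sum_ic_i^3$, which is non-negative by Fatou's lemma. Then $X_n\dto W^{\kappa,\lambda,\bc}$ in $\mathbb D[0,\infty)$. For every $T$, we have $N_n(T)=\OP(1)$ and
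\begin{equation}\label{eq:close}
\sup_{t\le T}\Big(|S_n-X_n|+\big|A_n/\beta-(X_n-\un X_n)\big|+\big|2K_n/\beta+\un X_n\big|\Big)(t)\pto0 .
\end{equation}
\end{proposition}
\begin{proof}
Choose $I_n\to\infty$ so slowly that $I_n=o(\beta)$ and $\sum_{i\le I_n}|x_i-c_i|\to0$. Let $\sum'$ denote summation over $i>I_n$. By the ordering of the degrees and \eqref{eq:sums},
\begin{equation}\label{eq:small}
\delta_n:=\max_{i>I_n}x_i\to0,\qquad{\sum}'x_iy_i^2\to\kappa,\qquad{\sum}'x_i^2y_i\to\kappa .
\end{equation}
Write $X_n(t)=tQ_n/\beta^2+\sum_iy_i(\ind{\xi_i\le t}-x_it)$. The terms with $i>I_n$ and those with $i\le I_n$ are independent, and we treat them separately.

For $i>I_n$, apply \eqref{eq:doob}. The martingale part has jumps at most $\delta_n+2/\beta$. Its predictable quadratic variation differs from $t\sum'x_iy_i^2$ by at most $\delta_nt^2\sum'x_iy_i^2\to0$ in $L^1$. By the martingale functional central limit theorem \cite[Theorem 7.1.4]{EK86}, it converges to $\sqrt\kappa B$. The other part is $-\int_0^tH_n$, where $H_n(s)=\sum'x_iy_i\ind{\xi_i\le s}$. Uniformly in $s\le T$,
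\[
\E[H_n(s)]=s{\sum}'x_i^2y_i+O\Big({\sum}'x_i^3|y_i|\Big)\to\kappa s,\qquad\Var H_n(s)\le T{\sum}'x_i^3y_i^2\to0 .
\]
So this part converges to $-\kappa t^2/2$, uniformly on $[0,T]$ in probability.

For fixed $I$, the terms with $i\le I$ converge in $\mathbb D[0,\infty)$ to the corresponding terms of \eqref{eq:W}, whose finite jump times are distinct. By \eqref{eq:doob} and Doob's inequality, the sum over $I<i\le I_n$ has expected supremum norm on $[0,T]$ at most
\[
2\Big(T\sum_{I<i\le I_n}x_iy_i^2\Big)^{1/2}+\frac{T^2}2\sum_{I<i\le I_n}x_i^2|y_i| .
\]
Both sums tend to $\sum_{i>I}c_i^3$, which is small for large $I$. The same bound controls the tail of the series in \eqref{eq:W}. Hence $X_n\dto W^{\kappa,\lambda,\bc}$.

Since $N_n$ is non-decreasing, \eqref{eq:XS} and \eqref{eq:K} give $A_n/\beta\le X_n-\un X_n+2/\beta$. Thus
\[
N_n(T)\le\Pi\Big(2T\sup_{t\le T}|X_n(t)|+2T/\beta\Big)=\OP(1).
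\]
By \eqref{eq:XS} and \eqref{eq:K} again, the left side of \eqref{eq:close} is $O((1+N_n(T))/\beta)$.
\end{proof}

\subsection{Components explored early}
For the rest of Section~\ref{sec:main}, Assumption~\ref{ass1} holds and $\beta=b_n$. We first note that
\begin{equation}\label{eq:ell}
b_n^2=o(\ell_n),\qquad\text{and so}\qquad a_n\to\infty,\quad n\le\ell_n=o(a_n^2).
\end{equation}
Indeed, for every $I$,
\[
\frac{2\ell_n+Q_n}{b_n^2}=\sum_ix_i^2\ge\sum_{i\le I}x_i^2+\frac1{x_I}\sum_{i>I}x_i^3,
\]
and $\liminf_n\sum_{i>I}x_i^3\ge\kappa$. Since $c_I\to0$, \eqref{eq:adm} shows that the left side tends to infinity.

\begin{lemma}\label{lem:weights}
Suppose that the weights $w_i\ge0$ satisfy
\begin{equation}\label{eq:weights}
\sum_iw_ix_i\to1,\qquad\sum_iw_ix_i^2\to0,\qquad\sum_iw_i^2x_i\to0 .
\end{equation}
Then $\sup_{t\le T}|\sum_iw_i\ind{\xi_i\le t}-t|\pto0$ for every $T$. In particular, $\sup_{t\le T}|V_n(t)/a_n-t|\pto0$.
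\end{lemma}
\begin{proof}
For fixed $t$, the mean tends to $t$ and the variance to zero. Monotonicity gives uniformity. The weights $w_i=1/a_n$ satisfy \eqref{eq:weights}, because $\sum_ix_i=a_n$ and $\sum_ix_i^2=2a_n/b_n+O(1)$.
\end{proof}

From now on, $T$ ranges over the times that almost surely are not endpoints of excursions. Only countably many times are excluded. Let $\tau_n(T)=\inf\{t\ge T:A_n(t)=0\}$. Define $\mathbf Z_n^T$ and $\mathbf Z^T$ like $\mathbf Z_n$ and $\mathbf Z(\lambda,\bc)$, using only the components and excursions started by time $T$.

\begin{proposition}\label{prop:early}
The sequence $\tau_n(T)$ is tight, and $\mathbf Z_n^T\dto\mathbf Z^T$ in $\UU$.
\end{proposition}
\begin{proof}
By Skorohod's representation, assume that $X_n\to W$ and $V_n(t)/a_n\to t$ almost surely. Let one independent process $\Pi$ drive all the $N_n$ and the marks \eqref{eq:marks}. The bounds that proved \eqref{eq:close} are pathwise. Hence, locally uniformly and almost surely,
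\begin{equation}\label{eq:ascv}
\frac{2K_n}{b_n}\to-\un W,\qquad\frac1{b_n}\int_0^\cdot(A_n-1)^+\to\int_0^\cdot(W-\un W).
\end{equation}
Since $\un W\to-\infty$, the first limit shows that $\tau_n(T)$ is bounded.

Let $(l,r)$ be an excursion. By Lemma~\ref{lem:exc}(ii), $A_n>0$ on any given compact subinterval once $n$ is large. So this subinterval lies in the time interval $[l_n,r_n)$ of a single component. The function $K_n$ is constant on $[l_n,r_n)$, while $\un W$ is not constant on any open interval larger than $(l,r)$. By \eqref{eq:ascv}, $l_n\to l$ and $r_n\to r$. The size of this component divided by $a_n$ therefore tends to $r-l$. Its surplus eventually equals the number of marks in $(l,r)$, by \eqref{eq:ascv} and because $\Pi$ almost surely does not jump at the two limiting arguments.

Conversely, suppose that component intervals converge along a subsequence to an interval of positive length. Then $\un W$ is constant there, so these are the components just found. The excursion lengths are distinct, so each rescaled size in $\mathbf Z_n^T$, and its product with the surplus, converges to the corresponding quantity in $\mathbf Z^T$.

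Finally, the total rescaled size and the total surplus in $\mathbf Z_n^T$ are bounded in $n$. The $J$th largest rescaled size is then $O(1/J)$. So the coordinates beyond the $J$th contribute $O(J^{-1/2})$ to $d_{\mathbb U}$, uniformly in $n$.
\end{proof}

\subsection{Components explored late}
\begin{lemma}\label{lem:paths}
For any degree sequence with $q:=-Q_n\ge10$,
\[
\E\sum_{\sC}|\sC|^2\le n+\frac{4\ell_n^2}q,\qquad\E\sum_{\sC}|\sC|\,\SP(\sC)\le\frac{2\ell_n}q+\frac{16\,m_3\ell_n}{q^2}.
\]
\end{lemma}
\begin{proof}
Write $\ell=\ell_n$. There are at least $q$ leaves, so the number $r$ of other vertices satisfies $2r\le\ell-5$. Put $\rho=m_2/(\ell-5)$, and note that $1-\rho=(q-5)/(\ell-5)\ge q/(2\ell)$. For $k\le r$, Maclaurin's inequality gives
\[
\sum_{i_1,\dots,i_k\text{ distinct}}\ \prod_{j=1}^k(d_{i_j})_2\le m_2^k\prod_{j=0}^{k-1}\Big(1-\frac jr\Big)\le\rho^k\prod_{j=0}^{k-1}(\ell-5-2j),
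\]
and for $k>r$ the left side vanishes. For $h\in\{0,1,2\}$, any $k+h$ disjoint pairs of half-edges are all edges with probability at most
\[
\prod_{j=0}^{k+h-1}(\ell-1-2j)^{-1}\le(2/\ell)^h\prod_{j=0}^{k-1}(\ell-5-2j)^{-1}.
\]
So in counting a structure with $k+h$ edges, of which $k$ vertices use exactly two half-edges each, the choice of these vertices and the probability together contribute at most $(2/\ell)^h\rho^k$.

The sum $\sum_{\sC}|\sC|^2-n$ is at most the number of directed self-avoiding paths with at least one edge. Here $h=1$ and there are at most $\ell^2$ choices for the two end half-edges. The expected number is at most $2\ell/(1-\rho)\le4\ell^2/q$.

A component has at least $\SP(\sC)$ cycles, where loops and double edges count as cycles. So $\sum_{\sC}|\sC|\SP(\sC)$ is at most the number of pairs consisting of a vertex $v$ and a cycle in its component. Pairs with $v$ on the cycle have $h=0$ and contribute at most $\sum_{k\ge1}\rho^k\le2\ell/q$. For the other pairs, add a shortest path from $v$ to the cycle. Now $h=2$. There are at most $\ell$ choices at $v$, at most $m_3$ at the junction, and $k+1$ ways to divide the other vertices between the path and the cycle. The contribution is at most $\ell m_3(2/\ell)^2(1-\rho)^{-2}\le16m_3\ell/q^2$.
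\end{proof}

Define
\[
\mathcal R_n(T)=\sum_{\sC\text{ started after }T}\Big(\frac{|\sC|^2}{a_n^2}+\frac{|\sC|\,\SP(\sC)}{a_n}\Big).
\]

\begin{lemma}\label{lem:late}
For every $\eps>0$, $\lim_{T\to\infty}\limsup_n\PR(\mathcal R_n(T)>\eps)=0$.
\end{lemma}
\begin{proof}
Write $\tau=\tau_n(T)$ and $U_n(t)=\sum_iy_i^2\ind{\xi_i\le t}$. Let $Q'$ be the value of $Q_n$ for the vertices asleep at time $\tau$. Since $d(d-2)=(d-2)^2+2(d-2)$,
\begin{equation}\label{eq:Qprime}
\frac{Q'}{b_n^2}=\frac{Q_n}{b_n^2}-U_n(\tau)-\frac{2X_n(\tau)}{b_n}\le\lambda-U_n(T)+\oP(1).
\end{equation}
By \eqref{eq:small},
\[
\liminf_n\E[U_n(T)]\ge\kappa T+\sum_ic_i^2(1-\e^{-c_iT}),
\]
and by \eqref{eq:adm} this tends to infinity with $T$. Also $\Var U_n(T)\le\max_iy_i^2\,\E[U_n(T)]$. By Chebyshev's inequality, $\lim_T\liminf_n\PR(Q'\le-Lb_n^2)=1$ for every $L>0$. On this event, apply Lemma~\ref{lem:paths} to the sleeping vertices. Using \eqref{eq:ell}, the conditional expectation of $\mathcal R_n(T)$ is at most $4/L+16/L^2+o(1)$. As $L$ is arbitrary, the lemma follows.
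\end{proof}

\subsection{Completing the proof}
Let $T<T'$ and $\delta>0$. If $\mathcal R_n(T')\le\delta^2$, then $\mathbf Z_n^{T'}$ and $\mathbf Z_n$ have the same entries of size greater than $\delta$. The remaining entries give
\begin{equation}\label{eq:approx}
d_{\mathbb U}(\mathbf Z_n^{T'},\mathbf Z_n)\le2\sqrt u+2u,\qquad u=\delta\Big(\frac{V_n(\tau_n(T))}{a_n}+N_n(\tau_n(T))\Big)+\mathcal R_n(T).
\end{equation}
Choosing first $T$, then $\delta$ and then $T'$, we obtain
\begin{equation}\label{eq:approx2}
\lim_{T'\to\infty}\limsup_n\PR\big(d_{\mathbb U}(\mathbf Z_n^{T'},\mathbf Z_n)>\eps\big)=0\qquad\text{for every }\eps>0 .
\end{equation}
Apply Fatou's lemma in the coupling of Proposition~\ref{prop:early}. It shows that the analogue of $\mathcal R_n(T)$ for the excursions of $W$ tends to zero in probability as $T\to\infty$. Hence $\mathbf Z(\lambda,\bc)\in\UU$ almost surely, and $\mathbf Z^{T'}\pto\mathbf Z(\lambda,\bc)$ as in \eqref{eq:approx}. Proposition~\ref{prop:early} and \cite[Theorem 3.2]{B99} now give $\mathbf Z_n\dto\mathbf Z(\lambda,\bc)$.

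The uniform simple graph is $\CM$ conditioned to be simple. We use the following result of Janson \cite{J09}: if $\ell_n\to\infty$, $m_2=O(\ell_n)$ and $d_1^2=o(\ell_n)$, then $\CM$ is simple with probability $\exp(-\nu_n/2-\nu_n^2/4)+o(1)$. By \eqref{eq:ell}, these conditions hold and $\nu_n\to1$, so the probability tends to $\e^{-3/4}$.

The same is true of the vertices asleep at time $\tau=\tau_n(T)$. Their total degree is $\ell_n-b_nX_n(\tau)-2V_n(\tau)=(1-\oP(1))\ell_n$, and $Q'=\OP(b_n^2)$ by the identity in \eqref{eq:Qprime}. So the conditional probability that they form a simple graph tends to $\e^{-3/4}$ in probability. Comparing the two limits shows that the explored part is simple whp. Hence, for bounded measurable $\phi$,
\[
\E\big[\phi(\mathbf Z_n^T)\ind{\CM\text{ is simple}}\big]=\e^{-3/4}\,\E[\phi(\mathbf Z_n^T)]+o(1).
\]
Thus $\mathbf Z_n^T\dto\mathbf Z^T$ also after conditioning on simplicity. The estimate \eqref{eq:approx2} survives the conditioning, and Theorem~\ref{thm:main} follows. \qed

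\begin{remark}\label{rem:weights}
For fixed $j$, the component $\sC_{(j)}$ is finished at a tight time, by Lemmas~\ref{lem:exc}(i) and~\ref{lem:late} and Proposition~\ref{prop:early}. Lemma~\ref{lem:weights} therefore gives $\sum_{i\in\sC_{(j)}}w_i-|\sC_{(j)}|/a_n\pto0$ for all weights satisfying \eqref{eq:weights}.
\end{remark}

\section{Proofs of Theorems~\ref{thm:class} and~\ref{thm:iff}}\label{sec:converse}
Throughout this section we assume the hypothesis of Theorem~\ref{thm:class}. We write $e_j=e(\sC_{(j)})$.

\subsection{From vertices to edges}
\begin{lemma}\label{lem:edges}
We have $\alpha_n\to\infty$, $\alpha_n=o(\ell_n)$ and $\ell_n=o(\alpha_n^2)$. Moreover, $(e_j/\alpha_n)_{j\ge1}\dto\bg$ in $\ell^2$.
\end{lemma}
\begin{proof}
The $\gamma_j$ are positive and tend to zero, while component sizes are integers. This forces $\alpha_n\to\infty$. For every $J$,
\[
\sum_{j\le J}|\sC_{(j)}|\le n\le\sum_{j\le J}|\sC_{(j)}|+\sum_{j>J}|\sC_{(j)}|^2 .
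\]
Since $\sum_j\gamma_j=\infty$ and $\sum_j\gamma_j^2<\infty$, this gives $\alpha_n=o(n)$ and $n=o(\alpha_n^2)$.

Next we show that $\max_je_j=\oP(\ell_n)$. Fix $\delta\in(0,1)$ and run Algorithm~\ref{algo} with $\beta=1$. Whp, by time $\delta$ there have been at most $2\delta\ell_n$ events and at least $\delta n/2$ vertices are awake. If this happens and the first component has more than $2\delta\ell_n$ edges, then that component has at least $\delta n/2$ vertices. This has vanishing probability, since $|\sC_{(1)}|=\oP(n)$. Given the graph, a component with more than $2\delta\ell_n$ edges is explored first with probability at least $4\delta$. So whp there is none.

Fix $\eps\in(0,1)$ and $m\le\eps\ell_n/(6\e)$. Explore the component of a given half-edge, one edge at a time. If it has $m$ edges, there are never more than $2m$ active half-edges. While this is so, each of the first $m$ steps creates a surplus edge with conditional probability at most $2m/(\ell_n-2m)\le3m/\ell_n$. Put $k=\lfloor\eps m\rfloor+2$, so that $\binom mk\le m(\e/\eps)^{k-1}$. The expected number of components with $m$ edges and surplus at least $k$ is at most
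\[
\ell_n\binom mk\Big(\frac{3m}{\ell_n}\Big)^k\le3m^2\Big(\frac{3\e m}{\eps\ell_n}\Big)^{k-1}\le3m^2\,2^{-\eps m}.
\]
The middle expression tends to zero for fixed $m$. By dominated convergence, so does its sum over these $m$. Hence whp every component has $\SP(\sC)\le\eps e(\sC)+1$, and therefore
\[
|\sC|-1\le e(\sC)\le|\sC|/(1-\eps).
\]
Summing over components gives $n\le\ell_n=O(n)$. As $\eps$ is arbitrary and $n=o(\alpha_n^2)$, we also get $\alpha_n^{-2}\sum_j(e_j-|\sC_{(j)}|)^2\pto0$.
\end{proof}

\subsection{Size-biased exploration}
From now on, run Algorithm~\ref{algo} with $\beta=\ell_n/\alpha_n$. By Lemma~\ref{lem:edges}, $\beta\to\infty$ and $\beta=o(\alpha_n)$. Given $\bg$, let $\chi_j$ be independent exponential variables with rates $\gamma_j$, and set
\[
\Theta(x)=\sum_j\gamma_j\ind{\chi_j\le x},\qquad x>0 .
\]
Its conditional mean is $\sum_j\gamma_j(1-\e^{-x\gamma_j})$, which is finite and is $o(x)$ as $x\to\infty$. Together with $\sum_j\gamma_j=\infty$, this gives
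\begin{equation}\label{eq:Theta}
0<\Theta(x)<\infty\ \text{ a.s.},\qquad\Theta(x)\uparrow\infty\ \text{ and }\ \Theta(x)/x\pto0\quad\text{as }x\to\infty .
\end{equation}

\begin{lemma}\label{lem:passage}
For every $x>0$ there are random times $\theta_n(x)\dto\Theta(x)$ such that
\[
S_n(\theta_n(x))=\un S_n(\theta_n(x))\pto-x .
\]
Consequently, $K_n(t)=\OP(\beta)$ and $X_n(t)\ge-\OP(1)$ for every fixed $t$.
\end{lemma}
\begin{proof}
Given the graph, the components are explored in size-biased order with sizes $e_j$. We may therefore assume that they are explored in increasing order of variables $\chi_j^n$ which, given the graph, are independent exponentials with rates $e_j/\alpha_n$. Put
\[
k_n=\sum_j\ind{\chi^n_j\le x},\qquad t_n=\sum_j\frac{e_j}{\alpha_n}\ind{\chi^n_j\le x},
\]
and let $\theta_n(x)$ be the time at which the first $k_n$ components are finished.

The terms of $t_n$ with $j>J$ have conditional mean at most $x\sum_{j>J}(e_j/\alpha_n)^2$. So Lemma~\ref{lem:edges} gives $t_n\dto\Theta(x)$. The conditional mean of $k_n$ is $x\beta/2+O(\sum_j(e_j/\alpha_n)^2)$, and its conditional variance is at most its mean. Hence $2k_n/\beta\pto x$. By \eqref{eq:XS}, both $S_n$ and $\un S_n$ equal $-2k_n/\beta$ at time $\theta_n(x)$.

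The number of events up to $\theta_n(x)$ is $\alpha_nt_n+k_n=\alpha_n(t_n+\oP(1))$. After $m$ events, the total event rate lies between $(\ell_n-2m-1)/\beta$ and $\ell_n/\beta=\alpha_n$. Since $\alpha_n\to\infty$ and $\alpha_n=o(\ell_n)$, the number of events by time $t$ is $\alpha_n(t+\oP(1))$, locally uniformly in $t$. Thus $\theta_n(x)-t_n\pto0$.

The last claims follow from \eqref{eq:XS} and \eqref{eq:K}, because $\Theta(x)\uparrow\infty$.
\end{proof}

\subsection{Bounds on the degree sequence}
\begin{proposition}\label{prop:bounds}
We have $m_3=O(\beta^3)$ and $Q_n=O(\beta^2)$.
\end{proposition}
\begin{proof}
By \eqref{eq:Theta}, we can fix $0<\eps<T$ with $\PR(\eps<\Theta(1)<T)>1/2$. Lemma~\ref{lem:passage} then gives
\begin{equation}\label{eq:returns}
\liminf_n\PR\Big(\inf_{[\eps,T]}S_n\le0\Big)\ge\frac12 .
\end{equation}
Below, $C$ denotes positive constants that do not depend on $n$, and $n$ is large. Let $n_1$ be the number of leaves, let $f(t)=\E[X_n(t)]$, and put
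\[
D=\sum_{i:\,d_i\ge3}\min(x_i^3,x_i),\qquad\Delta=1+D+\frac{n_1}{\beta^3},\qquad\Phi=1+D+\max_{[0,T]}f .
\]
We show that $\Phi$ is bounded, since otherwise $S_n$ would be positive on all of $[\eps,T]$.

\medskip\noindent\emph{Step 1: fluctuations.}
We have $\sum_iy_i^2\min(x_i,1/x_i)\le\Delta$. Hence
\begin{equation}\label{eq:var}
\Var X_n(t)\le\sum_iy_i^2\min(x_it,\e^{-x_it})\le\Delta\max(t,1/t).
\end{equation}
On $[\eps,T]$, the process $X_n(t)-X_n(\eps)$ is a martingale plus $\int_\eps^t\sum_ix_iy_i\ind{\xi_i>s}\dd s$. The second moment of the martingale, and the variance of the integrand, are both at most
\[
\sum_i(1+x_i^2)y_i^2\min(x_iT,\e^{-x_i\eps})\le C\Delta .
\]
By Doob's inequality,
\begin{equation}\label{eq:fluct}
\sup_{[\eps,T]}|X_n-f|=\OP(\sqrt\Delta).
\end{equation}
Also, \eqref{eq:var} and Lemma~\ref{lem:passage} give
\begin{equation}\label{eq:flow}
f(t)\ge-C\sqrt\Delta\qquad\text{for }t\in\{1,T,2T\}.
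\end{equation}
Since $x_i\ge1/\beta$, we have $f(1)\le\beta D-n_1/(2\beta^2)$. With \eqref{eq:flow}, this gives $n_1/\beta^3\le2D+C\sqrt\Delta/\beta$. Therefore
\begin{equation}\label{eq:Delta}
\Delta\le C(1+D)\le C\Phi .
\end{equation}

\noindent\emph{Step 2: concavity.}
Put $u(t)=\beta(1-\e^{-t/\beta})$, which tends to $t$. Then $f(t)=F(u(t))$, where
\[
F(u)=\sum_iy_i\big(1-(1-u/\beta)^{d_i}\big).
\]
Vertices of degree one or two do not contribute to $F''$. For $0\le u\le\beta/2$,
\[
-F''(u)=\sum_{i:\,d_i\ge3}y_ix_i\,\frac{d_i-1}\beta\Big(1-\frac u\beta\Big)^{d_i-2}\ge\frac29\sum_{i:\,d_i\ge3}x_i^3\e^{-2x_iu}.
\]
Let $u_*=u(2T)$ and $G(u)=F(u)-f(2T)u/u_*$. Then $G$ is concave on $[0,u_*]$ and vanishes at both ends, so
\[
G(u)=\int_0^{u_*}\frac{(u\wedge v)(u_*-u\vee v)}{u_*}\,(-F''(v))\dd v .
\]
Let $u\in[u(\eps),u(T)]$. Restricting the integral to $v\le\eps/2$ gives $G(u)\ge D/C$. Concavity also gives $G(u)\ge\max G/C$. Moreover, $\max_{[0,T]}f\le\max G+f(2T)^+$. Combining these bounds with \eqref{eq:flow} and \eqref{eq:Delta} yields
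\begin{equation}\label{eq:fbig}
\min_{[\eps,T]}f\ge\Phi/C-C\sqrt\Phi .
\end{equation}

\noindent\emph{Step 3: surplus edges.}
By \eqref{eq:XS}, $A_n/\beta\le X_n^++2K_n/\beta$. By \eqref{eq:var} and \eqref{eq:Delta}, $\E\int_0^TX_n^+\le C\Phi$. Lemma~\ref{lem:passage} and the definition of $N_n$ now give $N_n(T)=\OP(\Phi)$. With \eqref{eq:fluct} and \eqref{eq:fbig},
\[
\inf_{[\eps,T]}S_n\ge\Phi/C-\OP(\sqrt\Phi)-\OP(\Phi/\beta).
\]
If $\Phi\to\infty$ along a subsequence, this contradicts \eqref{eq:returns}. So $\Phi$ is bounded.

It follows that $D$, $\Delta$ and $f(T)$ are bounded, the last by \eqref{eq:flow}. Boundedness of $D$ gives $x_1=O(1)$, and then $\sum_{d_i\ge3}x_i^3=O(1)$. Thus $m_3=O(\beta^3)$. Finally,
\[
f(T)=\frac{TQ_n}{\beta^2}+O\Big(\sum_ix_i^2|y_i|\Big)=\frac{TQ_n}{\beta^2}+O(1),
\]
so $Q_n=O(\beta^2)$.
\end{proof}

\subsection{Identifying the limit}
\begin{proof}[Proof of Theorem~\ref{thm:class}]
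By Proposition~\ref{prop:bounds}, any subsequence has a further one along which $Q_n/\beta^2\to\lambda'$, $m_3/\beta^3\to\sigma$ and $d_i/\beta\to c_i$ for all $i$. Put $\kappa=\sigma-\sum_ic_i^3$. By Proposition~\ref{prop:fclt}, $S_n\dto W':=W^{\kappa,\lambda',\bc}$. Take a joint subsequential limit with $\theta_n(x)$. Since $\un W'$ is continuous, Lemma~\ref{lem:passage} gives, for each $x>0$, a coupling with
\begin{equation}\label{eq:inverse}
\un W'(\Theta(x))=-x\qquad\text{almost surely.}
\end{equation}
Suppose that \eqref{eq:adm} fails. Then $W'(t)\ge-Ct$ with $C=|\lambda'|+\sum_ic_i^2<\infty$. So \eqref{eq:inverse} gives $x\le C\Theta(x)$, which contradicts \eqref{eq:Theta}. Hence \eqref{eq:adm} holds, and in particular $\sigma>0$.

Now $b_n\sim\sigma^{1/3}\beta\to\infty$. Assumption~\ref{ass1} holds with parameters $\sigma^{-2/3}\lambda'$ and $\sigma^{-1/3}\bc$, and $a_n/\alpha_n\to\sigma^{-1/3}$. Theorem~\ref{thm:main} gives the last claim.
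\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Sufficiency is part of Theorem~\ref{thm:main}. For necessity, let $W^0=W^{1,\lambda,\boldsymbol0}$. By Girsanov's theorem the set $\{W^0=\un W^0\}$ is Lebesgue-null, so $\bg^{\lambda,\boldsymbol0}$ has infinite sum. The preceding proof therefore applies. It suffices to show that every subsequential limit found there has $\kappa=1$, $\bc=\boldsymbol0$ and $\lambda'=\lambda$.

By \eqref{eq:inverse}, for all $t,x>0$,
\[
\PR(\un W'(t)<-x)\le\PR(\Theta(x)\le t)\le\PR(\un W'(t)\le-x).
\]
So the law of $\bg$ determines the law of $\un W'(t)$. Apply this also to a degree sequence that satisfies Assumption~\ref{ass1} with parameters $(\lambda,\boldsymbol0)$, as in Remark~\ref{rem:examples}. We conclude that $\un W'(t)$ and $\un W^0(t)$ have the same law for every $t$.

Now let $t\to\infty$ and use Lemma~\ref{lem:min}. Comparing terms of order $t^2$ gives $\kappa=1$. Comparing terms of order $t$ then gives $\sum_ic_i^2=\lambda'-\lambda<\infty$. We may therefore write
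\[
W'(t)=W^0(t)+\sum_ic_i\ind{\zeta_i\le t}.
\]
In this coupling $\un W'(t)\ge\un W^0(t)$. As the laws agree, equality holds almost surely for each $t$. But if $c_1>0$, then for all large $t$,
\[
\un W'(t)\ge\min\{\un W^0(\zeta_1),\,\un W^0(t)+c_1\}>\un W^0(t).
\]
Hence $\bc=\boldsymbol0$ and $\lambda'=\lambda$.
\end{proof}

\section{Critical percolation}\label{sec:perc}
In this section and the next, Assumption~\ref{ass2} holds. Put
\[
p=1/\nu_n,\qquad\beta=pb_n,\qquad\omega=Q_n/b_n^2\to\infty,\qquad\ell^o=(1-p)\ell_n=p(1-p)m_2 .
\]
Then $p_n(\lambda)=p+\lambda\beta^2/\ell_n$ and $a_n=p\ell_n/\beta$. The Cauchy--Schwarz inequality gives $m_2^2\le\ell_n(m_3+m_2)$, that is, $Q_n\le pm_3$. Hence
\begin{equation}\label{eq:scales}
p(1-p)\ell_n=p^2Q_n=\omega\beta^2\le\beta^3 .
\end{equation}
In particular, $\beta\ge\omega\to\infty$, and both $p\ell_n$ and $\ell^o$ are at least $\omega\beta^2$.

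\subsection{Construction of the percolated graphs}
List all half-edges in uniformly random order, and pair the first with the second, the third with the fourth, and so on. Independently, let $E_n(\lambda)$ count how many of $\ell_n/2$ independent uniform variables on $[0,1]$ are at most $p_n(\lambda)$. The graphs formed by the first $E_n(\lambda)$ pairs have the joint law of $(\mathrm{CM}_n(\bd,p_n(\lambda)))_{\lambda\in\R}$. This is the construction of \cite{F07,DHLS17}.

Fix $\lambda$. Let $\mathcal H$ be the set of half-edges in these pairs, and call the other half-edges \emph{open}. Let $d_i'$ be the number of half-edges of $i$ in $\mathcal H$. Given $E_n(\lambda)$, the set $\mathcal H$ is uniform among the sets of its size. Given $\mathcal H$, the percolated graph is a configuration model with degrees $\bd'$. Primes will denote quantities computed from $\bd'$.

\subsection{Proof of Theorem~\ref{thm:perc}}
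\begin{lemma}\label{lem:percdeg}
In probability, $\ell_n'/(p\ell_n)\to1$, $m_3'/\beta^3\to1$ and $Q_n'/\beta^2\to\lambda$. For every $i$, the $i$th largest entry of $\bd'/\beta$ tends to $c_i$ in probability. Moreover, \eqref{eq:weights} holds in probability for $x_i=d_i'/\beta$ and $w_i=\beta(d_i-d_i')/\ell^o$.
\end{lemma}
\begin{proof}
Put $\pi=2E_n(\lambda)/\ell_n$. By \eqref{eq:scales}, $\Var E_n(\lambda)=O(\beta^3)$, so $\ell_n(\pi-p)/\beta^2\pto\lambda$. By conditioning, we may assume that $\pi$ is deterministic and has this limit. Then $\pi\sim p$ and $1-\pi\sim1-p$, which proves the first claim.

We use two facts about $\mathcal H$. First, $r$ given half-edges are in $\mathcal H$ and $s$ others are open with probability
\[
\frac{(\pi\ell_n)_r(\ell_n-\pi\ell_n)_s}{(\ell_n)_{r+s}}\sim p^r(1-p)^s .
\]
Second, for disjoint sets of half-edges, the events that they lie in $\mathcal H$ are negatively correlated.

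The quantity $m_r'$ counts ordered $r$-tuples of distinct half-edges in $\mathcal H$ at a common vertex. So $\E[m_2']=\pi^2m_2+O(1)$ and $\E[m_3']\sim\beta^3$. Only overlapping tuples can have positive covariance. Since $pd_1=O(\beta)$,
\begin{align*}
\Var m_2'&\le4\pi^3m_3+4\pi^2(1-\pi)m_2=O(\beta^3),\\
\Var m_3'&=O\big(p^3m_3(1+pd_1)^2\big)=O(\beta^5).
\end{align*}
Hence $m_3'/\beta^3\pto1$, and
\[
Q_n'=m_2'-\pi\ell_n=\pi m_2(\pi-p)+\oP(\beta^2)=(\lambda+\oP(1))\beta^2 .
\]

For fixed $i$, the variable $d_i'$ has mean $(c_i+o(1))\beta$ and variance $O(\beta)$. Also $\E\sum_{i>I}(d_i')_4\le\pi^4d_Im_3=(c_I+o(1))\beta^4$. As $c_I\to0$, the claim about the largest degrees follows.

Finally, $\ell^o\sum_iw_ix_i$ is the number $\Gamma$ of pairs consisting of a half-edge in $\mathcal H$ and an open half-edge at the same vertex. We have
\[
\E[\Gamma]\sim\ell^o,\qquad\E[\Gamma^2]\le(1+o(1))\big((\ell^o)^2+p(1-p)m_3+\ell^o\big).
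\]
By \eqref{eq:scales}, $p(1-p)m_3/(\ell^o)^2=\beta^3/(p^2\ell_n\ell^o)\le1/(\omega^2\beta)$. So $\Gamma/\ell^o\pto1$. Counting triples of half-edges in the same way,
\begin{align*}
\E\sum_iw_ix_i^2&\sim\frac{p^2(1-p)m_3+\ell^o}{\beta\ell^o}=\frac{\beta^2}{p\ell_n}+\frac1\beta\to0,\\
\E\sum_iw_i^2x_i&\sim\frac{\beta\,(p(1-p)^2m_3+\ell^o)}{(\ell^o)^2}=\frac{\beta^4}{(p\ell_n)^2}+\frac\beta{\ell^o}\to0 .\qedhere
\end{align*}
\end{proof}

Pass to subsequences along which the limits in Lemma~\ref{lem:percdeg} hold almost surely, using Skorohod's representation. The non-zero entries of $\bd'$ then satisfy Assumption~\ref{ass1}, with $b_n'\sim\beta$ and $a_n'\sim p\ell_n/\beta=a_n$. Applying Theorem~\ref{thm:main} conditionally on $\mathcal H$ proves Theorem~\ref{thm:perc}. \qed

\medskip
Let $\mathcal O_j$ be the number of open half-edges in the $j$th largest cluster, and let $z_j^n$ be its size divided by $a_n$. Remark~\ref{rem:weights} and Lemma~\ref{lem:percdeg} also give, for fixed $j$,
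\begin{equation}\label{eq:open}
\mathcal O_j=(z_j^n+\oP(1))\,\ell^o/\beta .
\end{equation}

\section{Convergence over the whole critical window}\label{sec:process}
Fix rationals $\lambda_0<\lambda_1$. Call the clusters at parameter $\lambda_0$, in decreasing order of size, the \emph{blocks}, and write $\mathbf z^n=\mathbf C_n(\lambda_0)$. For $i\ne j$, let $\eta^n_{ij}$ be the first $\lambda>\lambda_0$ at which an edge joins blocks $i$ and $j$. Let $\sigma^n_{ij}$ be the first $\lambda$ at which they lie in the same cluster. These times may be infinite.

For the limit, let $\mathbf z$ have the law of $\bg^{\lambda_0,\bc}$. All $z_i$ are positive by Lemma~\ref{lem:exc}. Given $\mathbf z$, let the $\eta_{ij}-\lambda_0$, $i<j$, be independent exponentials with rates $z_iz_j$. Let $\mathscr G(\lambda)$ be the graph with edges $\{ij:\eta_{ij}\le\lambda\}$. Its component masses realize $\mathbf Y=\mathbf Y^{\bc}$ on $[\lambda_0,\infty)$. Put
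\[
\sigma_{ij}=\inf\{\lambda:i\text{ and }j\text{ are connected in }\mathscr G(\lambda)\},
\]
and $\sigma_{ii}=\sigma_{ii}^n=\lambda_0$.

\subsection{Edges between large blocks}
\begin{lemma}\label{lem:direct}
$(\mathbf z^n,(\eta^n_{ij})_{i<j})\dto(\mathbf z,(\eta_{ij})_{i<j})$, with the $\ltwo$ topology for the first entry and the product topology for the second.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:perc} gives $\mathbf z^n\dto\mathbf z$. Fix $J$ and $t$. Uniformly in $s\le t$,
\[
E_n(\lambda_0+s)-E_n(\lambda_0)=s\beta^2/2+\oP(\beta^2).
\]
Given $E_n(\cdot)$ and the graph at $\lambda_0$, later edges are formed by successive uniform pairings of the $(1+\oP(1))\ell^o$ open half-edges. Recall that $\beta^2=o(\ell^o)$. By \eqref{eq:open}, during the first $t\beta^2$ pairings each of the first $J$ blocks loses $\OP(\beta)=\oP(\ell^o/\beta)$ open half-edges. So, uniformly over these pairings and over $i<j\le J$, the next pairing joins blocks $i$ and $j$ with conditional probability
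\[
(1+\oP(1))\frac{2\mathcal O_i\mathcal O_j}{(\ell^o)^2}=\frac{2z_i^nz_j^n+\oP(1)}{\beta^2}.
\]
These events are disjoint for different pairs $\{i,j\}$. The indices of their first occurrences, divided by $\beta^2/2$, therefore converge jointly with $\mathbf z^n$ to conditionally independent exponentials with rates $z_iz_j$.
\end{proof}

\begin{lemma}\label{lem:binary}
Almost surely, $i$ and $j$ are connected in $\mathscr G(\lambda)$ if and only if $\sigma_{ij}\le\lambda$. For every $J$, the partition of $\{1,\dots,J\}$ induced by $\mathscr G(\lambda)$ changes at exactly $J-1$ distinct times, and each change merges two classes.
\end{lemma}
\begin{proof}
Condition on $\mathbf z$ and fix $t>0$. Choose $L\ge\max(i,j)$ with $\rho:=t\sum_{k>L}z_k^2<1$. For $u,v\le L$, consider self-avoiding paths from $u$ to $v$ in $\mathscr G(\lambda_0+t)$ whose interior vertices all exceed $L$. Their expected number is at most $tz_uz_v/(1-\rho)$. Every self-avoiding path from $i$ to $j$ is a concatenation of fewer than $L$ such paths. So there are finitely many of them, and the infimum defining $\sigma_{ij}$ is attained.

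The $\eta_{ij}$ are finite and distinct. Hence all indices are eventually connected, and each change of the partition is caused by a single edge.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:process}}
Put
\[
\Sigma_n(\lambda)=\|\mathbf C_n(\lambda)\|_2^2,\qquad\Sigma(\lambda)=\|\mathbf Y(\lambda)\|_2^2=\sum_{i,j}z_iz_j\ind{\sigma_{ij}\le\lambda}.
\]
Consider $\mathbf z^n$, the times $\eta_{ij}^n$ and $\sigma^n_{ij}$ in $[\lambda_0,\infty]$, and the values $\Sigma_n(\lambda)$ at rational $\lambda>\lambda_0$. This family is tight by Theorem~\ref{thm:perc}. By Lemma~\ref{lem:direct} and Skorohod's representation, along a subsequence of any given subsequence we may assume that it converges almost surely to $\mathbf z$, $\eta_{ij}$, and some limits $\sigma'_{ij}$ and $\Sigma'(\lambda)$.

We first identify these limits. The time $\sigma^n_{ij}$ is at most the largest $\eta^n$ along any path of blocks from $i$ to $j$. Hence $\sigma_{ij}'\le\sigma_{ij}$. For rational $\lambda>\lambda_0$, almost surely no $\sigma_{ij}$ equals $\lambda$, and Fatou's lemma gives
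\[
\Sigma'(\lambda)\ge\sum_{i,j}z_iz_j\ind{\sigma'_{ij}<\lambda}\ge\sum_{i,j}z_iz_j\ind{\sigma_{ij}<\lambda}=\Sigma(\lambda).
\]
By Theorem~\ref{thm:perc} and the definition of $\mathbf Y^{\bc}$, both ends have the law of $\|\bg^{\lambda,\bc}\|_2^2$, which is finite. So equality holds almost surely. Since all $z_i$ are positive, we conclude that
\begin{equation}\label{eq:sigma}
\sigma^n_{ij}\to\sigma_{ij}\quad\text{for all }i,j,\qquad\Sigma_n(\lambda_1)\to\Sigma(\lambda_1).
\end{equation}

Let $\mathbf C_n^J(\lambda)$ be the ordered vector obtained from $z_1^n,\dots,z_J^n$ by adding the masses of blocks that lie in the same cluster at $\lambda$. Define $\mathbf Y^J(\lambda)$ in the same way from $z_1,\dots,z_J$ and $\mathscr G(\lambda)$. The partition of the first $J$ blocks changes at most $J-1$ times. By \eqref{eq:sigma} and Lemma~\ref{lem:binary}, for large $n$ it undergoes the same $J-1$ mergers as the limiting partition, in the same order and at converging times. None of the limiting times equals $\lambda_0$ or $\lambda_1$. Therefore
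\begin{equation}\label{eq:finite}
\mathbf C_n^J\to\mathbf Y^J\qquad\text{in }\mathbb D([\lambda_0,\lambda_1],\ltwo).
\end{equation}

It remains to remove the truncation. Each entry $v$ of $\mathbf C_n^J(\lambda)$ belongs to its own cluster, of rescaled size $v'\ge v$, and $(v'-v)^2\le v'^2-v^2$. Decreasing rearrangement does not increase $\ell^2$ distances. Hence, as in \cite[Lemma 17]{A97},
\[
\|\mathbf C_n(\lambda)-\mathbf C_n^J(\lambda)\|_2^2\le\Sigma_n(\lambda)-\sum_{i,j\le J}z_i^nz_j^n\ind{\sigma^n_{ij}\le\lambda}=:r_n^J(\lambda).
\]
Now $a_n^2r_n^J(\lambda)$ counts the ordered pairs of vertices in a common cluster that do not both lie in the first $J$ blocks. So $r_n^J$ is non-decreasing in $\lambda$, and by \eqref{eq:sigma},
\[
\sup_{\lambda_0\le\lambda\le\lambda_1}\|\mathbf C_n(\lambda)-\mathbf C_n^J(\lambda)\|_2^2\le r_n^J(\lambda_1)\longrightarrow\sum_{\max(i,j)>J}z_iz_j\ind{\sigma_{ij}\le\lambda_1}.
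\]
The right side tends to zero as $J\to\infty$. By the same argument, it also bounds $\|\mathbf Y(\lambda)-\mathbf Y^J(\lambda)\|_2^2$ on $[\lambda_0,\lambda_1]$. With \eqref{eq:finite} and \cite[Theorem 3.2]{B99}, this gives $\mathbf C_n\dto\mathbf Y$ in $\mathbb D([\lambda_0,\lambda_1],\ltwo)$. The limit does not depend on the subsequence, and $\lambda_0<\lambda_1$ are arbitrary rationals. Theorem~\ref{thm:process} follows. \qed

\end{document}
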